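\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Hq}{\mathbb H}
\newcommand{\Al}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\mathbf{St}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bs}{\backslash}
\newcommand{\lra}{\longrightarrow}
\newcommand{\noi}{\noindent}

\title{The class of the identity in the boundary algebra of a product of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture of Kimberley and Robertson on the order of the class
of the identity in the $K$-theory of the boundary $C^*$-algebra of a
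Burger--Mozes group. More generally we give a closed formula for this order
for every torsion-free cocompact lattice in a product of two trees. We show
that the analogous statement fails for three or more trees.
\end{abstract}

\section*{Introduction}

Let $T_1$ and $T_2$ be locally finite trees all of whose vertices have valence
at least $3$. By a {\it lattice} we mean a subgroup $\Gamma$ of
${\rm Aut}(T_1)\times{\rm Aut}(T_2)$ acting freely on the space
$X=T_1\times T_2$, with compact quotient. It acts on the product
$\Omega=\partial T_1\times\partial T_2$ of the spaces of ends, and its
{\it boundary algebra} is the reduced crossed product
$$
\Al(\Gamma)=C(\Omega)\rtimes\Gamma\ .
$$
One calls $\Gamma$ a {\it Burger--Mozes group} if it is transitive on the
vertices of $X$. The trees are then regular, of even valences $2\alpha$ and
$2\beta$.
\medskip

For these groups Kimberley and Robertson [KR] show that $\Al(\Gamma)$ is
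determined up to isomorphism by the group $K_0(\Al(\Gamma))$ together with the
class $[\one]$ of the identity. About this class they propose the following.
\bigskip

\noi {\bf Conjecture.} ([KR], \S 5). {\it For every Burger--Mozes group, the
order of $[\one]$ in $K_0(\Al(\Gamma))$ is $\rho=\gcd(\alpha-1,\beta-1)$.}
\bigskip

They prove that the order is $\rho$ or $\rho/2$ ([KR], Proposition 5.4), which
settles the case where $\rho$ is odd. Mutter, Radu and Vdovina ([MRV],
Proposition 4.11) give bounds of the same kind for any number of trees, again
up to a power of $2$. The rank of $K_0(\Al(\Gamma))$ was found by Robertson
[R2]. For a free cocompact action on a single tree, the order of $[\one]$ is
the absolute value of the Euler characteristic of the quotient ([R1], see also
[EM]).
\medskip

Our first result removes the factor $2$.
\bigskip

\noi {\bf Theorem 1.} {\it The conjecture of Kimberley and Robertson is true.}
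\bigskip

We deduce it from a formula valid for all lattices. For an oriented edge $e$ of
$T_i$, write $o(e)$ for its origin, $\bar e$ for the opposite edge, and
$\iota(e)$ for the number of edges of the orbit $\Gamma e$ with origin $o(e)$.
A {\it weight} on $T_i$ is a $\Gamma$-invariant integer valued function $c$ on
the vertices such that, for every $e$:
\medskip

(i) $c(o(e))\,\iota(e)=c(o(\bar e))\,\iota(\bar e)$,
\smallskip

(ii) this integer is even if $\bar e\in\Gamma e$.
\medskip

\noi We shall see that the weights form an infinite cyclic group with a
positive generator $c_i$. Set
$$
m_i=\frac12\sum_{v}c_i(v)\,\big({\rm val}(v)-2\big)\ ,
$$
where $v$ runs over the $\Gamma$-orbits of vertices of $T_i$ and ${\rm val}(v)$
is the valence. Finally let $A_i=C(\partial T_i,\ZZ)_\Gamma$ be the group of
coinvariants of the locally constant integer valued functions on
$\partial T_i$.
\bigskip

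\noi {\bf Theorem 2.} {\it Let $\Gamma$ be any lattice.}
\medskip

(a) {\it The order of $[\one]$ in $K_0(\Al(\Gamma))$ is $\gcd(m_1,m_2)$.}
\smallskip

(b) {\it The groups $K_0(\Al(\Gamma))$ and $C(\Omega,\ZZ)_\Gamma$ have the same
torsion subgroup, and there is an exact sequence}
$$
0\lra H^1(\Gamma,\ZZ)\lra \frac{A_1\oplus A_2}{\ZZ\,(\one,-\one)}\lra
C(\Omega,\ZZ)_\Gamma\lra H^2(\Gamma,\ZZ)\lra 0\ .
$$
\medskip

So the order of $[\one]$ can be read off from the actions of $\Gamma$ on the
two trees taken separately, even when $\Gamma$ is irreducible.
\bigskip

The lower bound in [KR] comes from an invariant measure on $\Omega$, with
values in $\ZZ/2\rho\ZZ$, which gives the same value to all the corners of all
the squares of $X$. Its total mass is four times this value, and that is where
a factor $2$ is lost. We do not look for a better measure. We divide
$C(\Omega,\ZZ)$ by the functions of one variable, and the quotient is the
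Steinberg module of $X$. Its first homology group is ${\rm Hom}(\Gamma,\ZZ)$,
which has no torsion. The point is then to prove that the connecting map is
injective, and this follows from a computation with harmonic cochains.
\bigskip

The restriction to two factors is essential. The boundary algebra is defined in
the same way for a product of $k$ trees. If their valences are
$2\alpha_1,\dots,2\alpha_k$, we set $\rho=\gcd(\alpha_1-1,\dots,\alpha_k-1)$.
\bigskip

\noi {\bf Theorem 3.} {\it For every $k\geqslant3$ there is a group acting
freely on a product of $k$ regular trees, preserving the factors and transitive
on the vertices, for which $\rho=2^{k-2}$ and $[\one]=0$.}
\bigskip

We do not determine the order of $[\one]$ for general lattices when
$k\geqslant3$. Nor do we settle the older conjecture of Robertson and Steger
[RS] for groups acting on buildings of type $\widetilde A_2$, on which see [V]
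and [KiR].

\section{Notation: trees and boundary algebras}

If $T$ is a locally finite tree with valences at least $3$, we denote by
\medskip

-- $V$ its set of vertices and $E$ its set of oriented edges,
\smallskip

-- $t(e)=o(\bar e)$ the terminus of $e\in E$,
\smallskip

-- $U(e)\subset\partial T$ the set of ends of the rays whose first edge is $e$,
\smallskip

-- $u_e$ the characteristic function of $U(e)$.
\medskip

\noi For $T=T_i$ we write $V_i$ and $E_i$. The sets $U(e)$ are compact, open
and non-empty, and we have
\begin{equation}\label{rel}
u_e+u_{\bar e}=\one\quad(e\in E)\ ,\qquad
\sum_{o(e)=v}u_e=\one\quad(v\in V)\ .
\end{equation}

\begin{lemma}\label{pres}
The abelian group $C(\partial T,\ZZ)$ is presented by the generators $\one$ and
$u_e$, $e\in E$, and the relations (\ref{rel}).
\end{lemma}

\noi {\it Proof}. Let $P$ be the group with this presentation. Fix a vertex
$v_0$. For $n\geqslant1$, let $E(n)$ be the set of edges pointing away from
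$v_0$ whose terminus is at distance $n$ from $v_0$. Let $P_n\subset P$ be
generated by the $u_e$, $e\in E(n)$. The relations give
$$
u_e=\sum_{o(f)=t(e),\ f\neq\bar e}u_f\ ,
$$
so that $P_n\subset P_{n+1}$. Moreover $\one\in P_1$ and $u_{\bar e}=\one-u_e$,
hence $P$ is the union of the $P_n$.

The sets $U(e)$, $e\in E(n)$, form a partition of $\partial T$. So $P_n$ maps
isomorphically onto the group of functions constant on each of them. By
compactness every locally constant function is of this kind for some $n$.
$\square$
\bigskip

Until the end of Section 5 we fix a lattice $\Gamma$. We set
$$
C_i=C(\partial T_i,\ZZ)\ ,\qquad C=C(\Omega,\ZZ)=C_1\otimes C_2\ .
$$
If $M$ is a $\Gamma$-module, $M_\Gamma=H_0(\Gamma,M)$ is its group of
coinvariants. We use the same symbol for a function and for its class in the
coinvariants.
\medskip

Let $x$ be a vertex or an oriented edge of one of the two trees, and let $T'$
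be the other tree. The stabilizer $\Gamma_x$ acts freely on $T'$, because
$\Gamma$ acts freely on $X$. It has finitely many orbits on the vertices of
$T'$, because $\Gamma$ has finitely many orbits on the cells of $X$. Hence
$\Gamma_x\bs T'$ is a finite graph with valences at least $3$, and its Euler
characteristic satisfies
\begin{equation}\label{neg}
\chi(\Gamma_x\bs T')<0\ .
\end{equation}

The passage from $K$-theory to coinvariants rests on the following result. It
is Kasparov's spectral sequence combined with the Baum--Connes isomorphism of
Higson and Kasparov.

\begin{theorem}\label{ss} {\rm ([Ka], \S 6.10, and [HK])}
Let $G$ be a discrete group which has a finite classifying complex and acts
properly by affine isometries on a Hilbert space. For every separable
$G$-$C^*$-algebra $D$ there is a spectral sequence
$$
E^2_{pq}=H_p(G,K_q(D))\ \Longrightarrow\ K_{p+q}(D\rtimes G)\ ,
$$
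whose edge map $K_q(D)_G\to K_q(D\rtimes G)$ is induced by the inclusion of
$D$.
\end{theorem}

\begin{lemma}\label{K}
The natural map $C_\Gamma\to K_0(\Al(\Gamma))$, which sends $\one$ to $[\one]$,
is injective and has torsion-free cokernel.
\end{lemma}

\noi {\it Proof}. The group $\Gamma$ acts properly on a product of trees, hence
on a Hilbert space, and $\Gamma\bs X$ is a finite classifying complex of
dimension $2$. As $\Omega$ is totally disconnected, $K_0(C(\Omega))=C$ and
$K_1(C(\Omega))=0$. So in Theorem \ref{ss} the term $E^2_{pq}$ vanishes unless
$q$ is even and $0\leqslant p\leqslant2$. All the differentials are therefore
zero, and we get an exact sequence
$$
0\lra C_\Gamma\lra K_0(\Al(\Gamma))\lra H_2(\Gamma,C)\lra0\ .
$$
Since $\Gamma\bs X$ has no cell of dimension $3$, the last group embeds in a
finite sum of copies of $C$. It is thus torsion-free. $\square$
\bigskip

\noi {\it Remark}. For Burger--Mozes groups, a reduction of this kind is
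obtained in [KR] from the theory of rank $2$ Cuntz--Krieger algebras of [RS].

\section{The Steinberg module}

Set $S_i=C_i/\ZZ\one$ and
$$
\St=S_1\otimes S_2\ .
$$
When the trees are Bruhat--Tits trees, this is the integral Steinberg
representation of the product of the two groups. The next statement is an
instance of the duality of Bieri--Eckmann [BE] and Borel--Serre [BS]. We give a
direct proof.

\begin{proposition}\label{dual}
For all $j$ we have $H_j(\Gamma,\St)\simeq H^{2-j}(\Gamma,\ZZ)$.
\end{proposition}

\noi {\it Proof}. Let $C^0_c(T_i)$ be the group of finitely supported functions
$V_i\to\ZZ$. Let $C^1_c(T_i)$ be the group of finitely supported functions
$a:E_i\to\ZZ$ which are {\it alternating}, that is $a(\bar e)=-a(e)$. The
coboundary map is given by $d\varphi(e)=\varphi(t(e))-\varphi(o(e))$. It is
injective since $T_i$ is infinite and connected.

Let $\delta_e$ be the cochain equal to $1$ at $e$, to $-1$ at $\bar e$ and to
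$0$ elsewhere. The coboundary of the characteristic function of a vertex $v$ is
$-\sum_{o(e)=v}\delta_e$. By Lemma \ref{pres}, the map $\delta_e\mapsto u_e$
therefore gives an equivariant exact sequence
$$
0\lra C^0_c(T_i)\lra C^1_c(T_i)\lra S_i\lra0\ .
$$
The complex $C^\bullet_c(X)$ of finitely supported cellular cochains on $X$ is
the tensor product of the two complexes $C_c^\bullet(T_i)$. All the groups
above are torsion-free, so the K\"unneth formula gives an exact sequence
$$
0\lra C^0_c(X)\lra C^1_c(X)\lra C^2_c(X)\lra\St\lra0\ .
$$

An element stabilizing a cell fixes its centre, hence $\Gamma$ permutes the
cells freely. The last sequence is thus a free resolution of the
$\ZZ[\Gamma]$-module $\St$. The map $a\mapsto\sum_{\gamma\in\Gamma}\gamma a$
identifies $C^\bullet_c(X)_\Gamma$ with the complex of $\Gamma$-invariant
cochains on $X$. This is the cochain complex of $\Gamma\bs X$, whose cohomology
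is that of $\Gamma$. $\square$
\bigskip

Let $B=(C_1\oplus C_2)/\ZZ(\one,-\one)$. Evaluation at a point shows that
$\ZZ\one$ is a direct summand of the abelian group $C_i$. It follows that
$(g_1,g_2)\mapsto g_1\otimes\one+\one\otimes g_2$ induces an exact sequence of
$\Gamma$-modules
$$
0\lra B\lra C\lra\St\lra0\ .
$$
By Proposition \ref{dual}, its homology sequence ends with
\begin{equation}\label{les}
H^1(\Gamma,\ZZ)\stackrel{\partial}{\lra}B_\Gamma\lra C_\Gamma\lra
H^2(\Gamma,\ZZ)\lra0\ .
\end{equation}
Since taking coinvariants is right exact, we have
\begin{equation}\label{BG}
B_\Gamma=(A_1\oplus A_2)/\ZZ(\one,-\one)\ .
\end{equation}

\section{Some lemmas on a single tree}

The first lemma is well known (see [R1]).

\begin{lemma}\label{euler}
If a group $\Lambda$ acts freely and cocompactly on $T$, then
$\chi(\Lambda\bs T)\,\one=0$ in $C(\partial T,\ZZ)_\Lambda$.
\end{lemma}

\noi {\it Proof}. Let $\sigma$ be the sum of the classes of the $u_e$, where
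$e$ runs over the oriented edges of the graph $\Lambda\bs T$. Group these edges
by origin. By (\ref{rel}), $\sigma$ is $\one$ times the number of vertices of
$\Lambda\bs T$. Now group them in opposite pairs. Then $\sigma$ is $\one$ times
the number of unoriented edges. $\square$

\begin{lemma}\label{tors}
The image of $B_\Gamma$ in $C_\Gamma$ is a torsion group.
\end{lemma}

\noi {\it Proof}. This image is generated by the $u_e\otimes\one$, $e\in E_1$,
and the $\one\otimes u_f$, $f\in E_2$. For $e\in E_1$, the map
$g\mapsto u_e\otimes g$ from $C_2$ to $C$ is $\Gamma_e$-equivariant. So it
induces a homomorphism $(C_2)_{\Gamma_e}\to C_\Gamma$. By Lemma \ref{euler},
the class of $u_e\otimes\one$ is killed by $\chi(\Gamma_e\bs T_2)$, which is
not zero by (\ref{neg}). The other generators are treated in the same way.
$\square$
\bigskip

Together with (\ref{les}), this shows that $C_\Gamma$ and $H^2(\Gamma,\ZZ)$
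have the same rank, which is essentially the result of [R2].
\medskip

We now compute the order of $\one$ in $A_i$. Condition (i) in the definition of
a weight is familiar from the work of Bass and Kulkarni [BK] on unimodular
edge-indexed graphs.

\begin{lemma}\label{mi}
The weights on $T_i$ form an infinite cyclic group, generated by a positive
function. The group $A_i$ is finitely generated, and $\one$ has order $m_i$ in
it.
\end{lemma}

\noi {\it Proof}. By condition (i) and connectedness, a weight is determined by
its value at one vertex. So the weights form a cyclic group. Let $T'$ be the
other tree and put $c(v)=-2\chi(\Gamma_v\bs T')$, which is positive by
(\ref{neg}). Since $\Gamma_e$ has index $\iota(e)$ in $\Gamma_{o(e)}$, we have
$$
c(o(e))\,\iota(e)=-2\chi(\Gamma_e\bs T')\ .
$$
This integer is even. It is the same for $e$ and $\bar e$, because
$\Gamma_e=\Gamma_{\bar e}$. Hence $c$ is a positive weight, and the first
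assertion follows.
\medskip

By Lemma \ref{pres}, $A_i$ is the quotient of the free abelian group on the
symbols $\one$ and $u_e$, $e\in\Gamma\bs E_i$, by the elements
$$
R_v=\sum_{o(e)=v}\iota(e)\,u_e-\one\ ,\qquad R_\eta=u_e+u_{\bar e}-\one\ .
$$
Here $v$ runs over $\Gamma\bs V_i$, and $\eta$ over the subsets $\{e,\bar e\}$
of $\Gamma\bs E_i$, which may have one or two elements. All these sets are
finite.

Thus $n\one=0$ in $A_i$ if and only if there are integers $b(\eta)$ and $c(v)$
such that
$$
n\one=\sum_v c(v)R_v-\sum_\eta b(\eta)R_\eta
$$
in the free group. For $\eta=\{e,\bar e\}$, the vanishing of the coefficient of
$u_e$ reads
$$
c(o(e))\,\iota(e)=
\begin{cases}
b(\eta)&\text{if }e\neq\bar e\text{ in }\Gamma\bs E_i\ ,\\
2b(\eta)&\text{if }e=\bar e\text{ in }\Gamma\bs E_i\ .
\end{cases}
$$
These equations can be solved for $b$ exactly when $c$ is a weight, and then
$$
\sum_\eta b(\eta)=\frac12\sum_{e\in\Gamma\bs E_i}c(o(e))\,\iota(e)
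=\frac12\sum_v c(v)\,{\rm val}(v)\ .
$$
The coefficient of $\one$ now gives
$n=\frac12\sum_v c(v)({\rm val}(v)-2)$. As $c$ runs over the weights, this
integer runs over $m_i\ZZ$. $\square$

\section{Injectivity of the connecting map}

An alternating function $a:E_i\to\RR$ is called a {\it harmonic cochain} if
$$
\sum_{o(e)=v}a(e)=0\qquad\text{for all }v\in V_i\ .
$$
We denote by $\HH_i$ the space of $\Gamma$-invariant harmonic cochains on
$T_i$.

\begin{lemma}\label{rank}
The group $B_\Gamma$ has rank $\dim\HH_1+\dim\HH_2$.
\end{lemma}

\noi {\it Proof}. By Lemma \ref{mi} the class of $\one$ in $A_i$ is torsion. So
by (\ref{BG}) the rank of $B_\Gamma$ is the sum of those of $A_1$ and $A_2$.
For the same reason every homomorphism $\mu:A_i\to\RR$ kills $\one$. By Lemma
\ref{pres}, sending $\mu$ to the function $e\mapsto\mu(u_e)$ is then an
isomorphism from ${\rm Hom}(A_i,\RR)$ onto $\HH_i$. $\square$
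\bigskip

The next lemma says that the first cohomology of $\Gamma$ comes from the two
factors. Results of this type are due to Burger and Mozes [BM] and, in great
generality, to Shalom [Sh]. The proof below is the Hodge theory of cubical
complexes (cf.\ [JL]) written out in degree $1$.

\begin{lemma}\label{hodge}
We have $\dim H^1(\Gamma,\RR)\leqslant\dim\HH_1+\dim\HH_2$.
\end{lemma}

\noi {\it Proof}. An invariant real $1$-cochain on $X$ is a pair of
$\Gamma$-invariant functions
$$
a:E_1\times V_2\to\RR\ ,\qquad b:V_1\times E_2\to\RR\ ,
$$
each alternating in its edge variable. It is a cocycle when, for all
$(e,f)\in E_1\times E_2$,
\begin{equation}\label{coc}
a(e,t(f))-a(e,o(f))=b(t(e),f)-b(o(e),f)\ .
\end{equation}
Give the finite dimensional space of these pairs the scalar product obtained by
summing over $\Gamma$-orbits. For $(v,w)\in V_1\times V_2$, set
$$
s(v,w)=\sum_{o(e)=v}a(e,w)\ ,\qquad s'(v,w)=\sum_{o(f)=w}b(v,f)\ .
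$$
Let $D$ be a set of representatives of $\Gamma\bs(V_1\times V_2)$. Since
$\Gamma$ acts freely on the vertices, the scalar product of $(a,b)$ with the
coboundary of an invariant function $\varphi$ is
$-2\sum_D\varphi\,(s+s')$. Hence $H^1(\Gamma,\RR)$ is isomorphic to the space
of invariant cocycles satisfying $s+s'=0$.
\medskip

Let $(a,b)$ be such a cocycle, and let $h(e,f)$ be the common value of the two
sides of (\ref{coc}). Summing over $\Gamma\bs(E_1\times E_2)$, we have
$$
\sum h(e,f)^2=\sum\big(a(e,t(f))-a(e,o(f))\big)\big(b(t(e),f)-b(o(e),f)\big)\ .
$$
Expand the right hand side into four sums, keeping their signs. The
substitutions $e\mapsto\bar e$ and $f\mapsto\bar f$ permute the orbits. As $a$
and $b$ are alternating, they turn each of the four sums into
$\sum a(e,o(f))\,b(o(e),f)$. The pairs $(e,f)$ with $(o(e),o(f))\in D$ form a
set of representatives of the orbits. Therefore
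$$
\sum h(e,f)^2=4\sum_D s\,s'=-4\sum_D s^2\ .
$$
This forces $h=0$ and $s=s'=0$.

Since $h=0$, the function $a(e,w)$ does not depend on $w$, and $b(v,f)$ does
not depend on $v$. Since $s=s'=0$, the resulting functions on $E_1$ and $E_2$
are harmonic. So $(a,b)\in\HH_1\oplus\HH_2$. $\square$

\begin{theorem}\label{inj}
The map $\partial$ in (\ref{les}) is injective. The map
$B_\Gamma\to C_\Gamma$ is injective on the torsion subgroup of $B_\Gamma$.
\end{theorem}

\noi {\it Proof}. By Lemma \ref{tors} and (\ref{les}), the linear map
$$
\partial\otimes\RR:\ H^1(\Gamma,\RR)\lra B_\Gamma\otimes\RR
$$
is onto. By Lemmas \ref{rank} and \ref{hodge}, the dimension of its source is
at most that of its target. So it is bijective. As
$H^1(\Gamma,\ZZ)={\rm Hom}(\Gamma,\ZZ)$ is torsion-free, $\partial$ is
injective.

The kernel of $B_\Gamma\to C_\Gamma$ is thus isomorphic to
${\rm Hom}(\Gamma,\ZZ)$, and it contains no non-zero element of finite order.
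$\square$

\section{The order of the identity}

\noi {\it Proof of Theorem 2}. Part (b) follows from Lemma \ref{K}, from
(\ref{les}) and (\ref{BG}), and from Theorem \ref{inj}.

Let us prove (a). The class of $\one$ in $C_\Gamma$ is the image of the class
$\varepsilon$ of $(\one,0)$ in $B_\Gamma$. By (\ref{BG}), we have
$n\varepsilon=0$ if and only if $(n\one,0)=(r\one,-r\one)$ in $A_1\oplus A_2$
for some integer $r$. By Lemma \ref{mi} this means
$$
n-r\in m_1\ZZ\qquad\text{and}\qquad r\in m_2\ZZ\ .
$$
Such an $r$ exists if and only if $n\in m_1\ZZ+m_2\ZZ$. So $\varepsilon$ has
order $\gcd(m_1,m_2)$. By Theorem \ref{inj} its image in $C_\Gamma$ has the
same order, and by Lemma \ref{K} so has $[\one]$. $\square$
\bigskip

\noi {\it Proof of Theorem 1}. Let $\Gamma$ be a Burger--Mozes group. It is
transitive on $V_1$, so $c_1$ is a positive constant and $m_1=c_1(\alpha-1)$.

Fix $w\in V_2$. The group $\Gamma_w$ acts freely on $T_1$ and transitively on
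$V_1$. The graph $\Gamma_w\bs T_1$ thus has one vertex and $\alpha$ unoriented
edges. By Lemmas \ref{euler} and \ref{mi}, $m_1$ divides $\alpha-1$. Hence
$m_1=\alpha-1$, and in the same way $m_2=\beta-1$. We conclude by Theorem 2(a).
$\square$
\bigskip

The exact sequence also gives the size of the torsion subgroup.

\begin{corollary}\label{size}
If $\Gamma^{\rm ab}$ is finite, then $A_1$ and $A_2$ are finite, and the
torsion subgroup of $K_0(\Al(\Gamma))$ has order
$$
\frac{|A_1|\,|A_2|}{{\rm lcm}(m_1,m_2)}\ |\Gamma^{\rm ab}|\ .
$$
\end{corollary}

\noi {\it Proof}. Here $H^1(\Gamma,\ZZ)=0$. By Lemma \ref{tors} the finitely
generated group $B_\Gamma$ is then finite. The element $(\one,-\one)$ of
$A_1\oplus A_2$ has order ${\rm lcm}(m_1,m_2)$. So the $A_i$ are finite, and
the fraction above is $|B_\Gamma|$. By Theorem 2(b), the torsion subgroup of
$K_0(\Al(\Gamma))$ is an extension of that of $H^2(\Gamma,\ZZ)$ by $B_\Gamma$.
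The torsion subgroup of $H^2(\Gamma,\ZZ)$ is
${\rm Ext}(\Gamma^{\rm ab},\ZZ)$, of order $|\Gamma^{\rm ab}|$. $\square$
\bigskip

\noi {\it Remark}. Let $F_1$ and $F_2$ be non-archimedean local fields with
residue fields of cardinals $q_1$ and $q_2$. Let $\Gamma$ be a torsion-free
cocompact lattice of ${\rm PSL}_2(F_1)\times{\rm PSL}_2(F_2)$ with dense
projections. On each Bruhat--Tits tree it has two orbits of vertices and no
inversion, and $\iota(e)=q_i+1$ for all $e$. So $c_i=1$ and $m_i=q_i-1$. The
order of $[\one]$ is therefore $\gcd(q_1-1,q_2-1)$, whatever the covolume of
$\Gamma$.

\section{Three or more trees}

In this section we fix $k\geqslant2$ distinct primes $p_1,\dots,p_k$, all
congruent to $1$ modulo $4$. We use the quaternion groups introduced in [LPS]
for one prime and in [Mo] for two (see [JL] for several primes).
\medskip

Let $\Hq$ be the algebra of Hamilton quaternions over $\QQ$, with reduced norm
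$N$, and let $\OO$ be the ring of quaternions with integer coordinates. Fix
isomorphisms $\OO\otimes\ZZ_{p_i}\simeq M_2(\ZZ_{p_i})$. Then
$\Hq^\times/\QQ^\times$ acts on the Bruhat--Tits tree $T_i$ of
${\rm PGL}_2(\QQ_{p_i})$, which has valence $p_i+1$. We now write
$X=T_1\times\dots\times T_k$ and
$\Omega=\partial T_1\times\dots\times\partial T_k$. We have
$$
2\rho=\gcd(p_1-1,\dots,p_k-1)\ .
$$
Let $\Gamma$ be the image in $\Hq^\times/\QQ^\times$ of the set of
$x\in1+2\OO$ such that $N(x)$ is a product of powers of the $p_i$. This set is
stable under products and conjugation, so $\Gamma$ is a group.

\begin{lemma}\label{trans}
{\rm (i)} The group $\Gamma$ acts freely on $X$ and transitively on its
vertices.

{\rm (ii)} For each $j$, it acts transitively on $\prod_{i\neq j}E_i$.
\end{lemma}

\noi {\it Proof}. Both facts are standard. Let $v_i$ be the vertex of $T_i$
fixed by ${\rm GL}_2(\ZZ_{p_i})$, and let $v=(v_1,\dots,v_k)$.

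(i) Suppose that $x$ fixes $v$. Dividing it by powers of the $p_i$, we get an
element of $1+2\OO$ of norm $1$, that is $\pm1$. So $\Gamma_v$ is trivial.

By Jacobi's four squares theorem there are, up to sign, $p_i+1$ elements of
$1+2\OO$ of norm $p_i$. They send $v$ to neighbours in the direction of $T_i$,
and these neighbours are distinct because $\Gamma_v$ is trivial. Thus the orbit
of $v$ contains all the neighbours of $v$, hence all the vertices of $X$.

The stabilizers of points of $X$ are therefore finite. If the class of $x$ has
finite order greater than $1$, then ${\rm tr}(x)^2/N(x)\in\{0,1,2,3\}$. But for
$x\in1+2\OO$ this number has $2$-adic valuation $2$. So $\Gamma$ is
torsion-free, and it acts freely.
\medskip

(ii) Let $g_i\in{\rm SL}_2(\FF_{p_i})$ be given for $i\neq j$. Since $\Hq$
splits at $p_j$, the strong approximation theorem ([Vi], Chapter III) says that
the quaternions of norm $1$ are dense in the restricted product of the local
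norm $1$ groups over the primes other than $p_j$. Hence there is
$y\in\OO[1/p_j]$ of norm $1$ which is congruent to $1$ modulo $2$, and to $g_i$
modulo $p_i$ for $i\neq j$.

The class of $y$ lies in $\Gamma$. For $i\neq j$ it fixes $v_i$, and it acts
through $g_i$ on the set $\mathbb P^1(\FF_{p_i})$ of edges with origin $v_i$.
Together with (i), this proves the transitivity. $\square$

\begin{proposition}\label{high}
The order of $[\one]$ in $K_0(C(\Omega)\rtimes\Gamma)$ divides
$\rho/\gcd(\rho,2^{k-2})$.
\end{proposition}

\noi {\it Proof}. The map from $C(\Omega,\ZZ)$ to $K_0(C(\Omega)\rtimes\Gamma)$
factors through the coinvariants, so we may work in $C(\Omega,\ZZ)_\Gamma$.

Fix $j$. For $(e_i)\in\prod_{i\neq j}E_i$, consider the characteristic function
of the set of $\xi\in\Omega$ such that $\xi_i\in U(e_i)$ for all $i\neq j$. By
Lemma \ref{trans}(ii), its class $z$ does not depend on $(e_i)$. The first
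relation of (\ref{rel}), applied in each of the $k-1$ variables, gives
$$
\one=2^{k-1}z\ .
$$
Comparing the two relations of (\ref{rel}) in a single variable $i\neq j$ gives
$(p_i+1)z=2z$. Hence $z$ is killed by $p_i-1$, and the order of $\one$ divides
$$
\frac{p_i-1}{\gcd(p_i-1,\,2^{k-1})}\ .
$$
As $j$ is arbitrary, this holds for every $i$. The greatest common divisor of
these $k$ integers is
$2\rho/\gcd(2\rho,2^{k-1})=\rho/\gcd(\rho,2^{k-2})$. $\square$
\bigskip

For $k=2$ this bound is attained, by Theorem 1.
\bigskip

\noi {\it Proof of Theorem 3}. Let $k\geqslant3$. By Dirichlet's theorem we may
choose distinct primes $p_i\equiv1\pmod{2^{k-1}}$ such that
$p_2\not\equiv1\pmod{2^k}$ and $p_2\equiv-1$ modulo each odd prime divisor of
$p_1-1$. They are congruent to $1$ modulo $4$, and $\rho=2^{k-2}$. By Lemma
\ref{trans}(i) and Proposition \ref{high}, the group $\Gamma$ has the required
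properties. For $k=3$ one can take the primes $5$, $13$ and $17$. $\square$

\end{document}
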